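\documentclass[12pt]{amsproc}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\G}{\mathbb{G}_p}
\newcommand{\e}{\varepsilon}
\newcommand{\To}{\longrightarrow}
\def\Iso{\operatorname{Iso}}

\begin{document}
\title{Rotations of the $p$-Gurariy space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quasi Banach space is isotropic if its linear isometry group is transitive on the unit sphere. Cabello S\'anchez, Garbuli\'nska-W\c egrzyn and Kubi\'s constructed the $p$-Gurariy space $\G$ for $0<p<1$, proved that all its orbits are dense in the sphere, and left open whether it is isotropic. We show that it is not. In fact every orbit is meager, no isometry other than the identity fixes a typical unit vector, and the action is turbulent, so that the orbits cannot be classified by countable structures. For $p=1$, on the other hand, the smooth points form a single comeager orbit. These results come from a description of the quasinorm near a typical point $x$: the limits of its rescaled increments are exactly the real $p$-H\"older functions on $\G/\K x$ that have constant at most one and vanish at the origin. We also prove that in a separable isotropic $p$-Banach space all such limits are zero.
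\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a quasi Banach space. A \emph{rotation} of $X$ is a surjective linear isometry $X\To X$. The rotations form a group $\Iso(X)$ which acts on the unit sphere $S_X$. The space is called \emph{isotropic} (or transitive) if this action has one orbit, and \emph{almost isotropic} if every orbit is dense. Mazur's rotation problem, recorded in \cite{banach}, asks if every separable isotropic Banach space is a Hilbert space.

The question makes sense for quasi Banach spaces, where there is a natural candidate for a counterexample. Fix $0<p\leq1$. A $p$-Banach space $X$ is of \emph{almost universal disposition} if, given finite dimensional $p$-normed spaces $E\subset F$ and $\e>0$, every isometry $E\To X$ extends to a linear map $F\To X$ that distorts the quasinorm by a factor of at most $1+\e$. It is proved in \cite{cgk} that there is exactly one separable space of this kind, up to isometry. This is the $p$-Gurariy space $\G$, and it is almost isotropic.

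The classical Gurariy space $\mathbb G_1$ is not isotropic: it has nonsmooth points, and Mazur's theorem \cite{mazur} provides smooth ones. As pointed out in \cite{cgk}, this argument is not available when $p<1$, and the question whether $\G$ is isotropic was left open there. Our purpose is to answer it and to describe how the rotations of $\G$ act.

\subsection{Summary}
From now on $0<p<1$. Our main results are the following.
\begin{itemize}
\item Every orbit of $\Iso(\G)$ is meager in the unit sphere. In particular, $\G$ is not isotropic.
\item The action is free on a comeager subset of the sphere.
\item The action is turbulent.
\end{itemize}
The proofs are based on the rescaled increments
\begin{equation}\label{eq:Delta}
\Delta_t(x,u)=\frac{\|x+tu\|^p-\|x\|^p}{t^p}\qquad(t>0).
\end{equation}
Their limits as $t\to0$, which we call tangent functions, take the place of the derivatives of a norm.

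Section~\ref{sec:tangent} introduces these functions and proves a general necessary condition for isotropy. In any separable $p$-Banach space, a point whose orbit is not meager has only the zero tangent function. This already shows that $\G$ is not isotropic.

Section~\ref{sec:typical} is the core of the paper. We prove that at a typical point of $\G$ every function compatible with the triangle inequality and with homogeneity is a tangent function, even if the scales $t$ are restricted to a sequence given in advance.

In Section~\ref{sec:orbits} we deduce that typical points have trivial stabilizers and that all orbits are meager. Actually, two typical points are told apart by any two dimensional subspaces containing them.

Section~\ref{sec:turbulence} deals with turbulence.

Finally, Section~\ref{sec:flat} shows that the necessary condition of Section~\ref{sec:tangent} does not force an almost isotropic space to be locally convex. We do not settle Mazur's problem, either for Banach or for quasi Banach spaces.

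\subsection{Background}
The survey \cite{cfr} gives an account of the rotation problem, and \cite{wu} contains recent progress in the Banach setting. Few consequences of isotropy are known that really use separability. A separable isotropic Banach space is smooth, by Mazur's theorem, and Ferenczi and Rosendal \cite{fr} proved that a real one is strictly convex. See also \cite{c}, where Effros' theorem \cite{effros} is applied to these spaces. The first half of the proof of our Theorem~\ref{th:flat} is the usual category argument behind that theorem.

The best known almost isotropic spaces have a ``large'' orbit. In $L^p$, with $0<p<\infty$ and $p\neq2$, it consists of the normalized functions of full support; see \cite[Chapter 9]{rol}. In $\mathbb G_1$ it consists of the smooth points, by a theorem of Lusky \cite{lusky}. Ben Yaacov and Henson \cite{bh} studied generic orbits in $\mathbb G_1$ by means of isolated types. Our results show that Lusky's theorem has no counterpart for $p<1$.

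The form of Theorem~\ref{th:typical} is modeled on a result of Marcinkiewicz \cite{marc}: along any prescribed null sequence of increments, the difference quotients of a typical continuous function have every measurable function as a subsequential limit almost everywhere. Here the function is the quasinorm, which is fixed, and it is the point that varies.

\subsection{Notation and conventions}
\begin{itemize}
\item The ground field $\K$ may be real or complex. The parameter $t$ is always a positive number.
\item A $p$-norm is a quasinorm such that $\|x+y\|^p\leq\|x\|^p+\|y\|^p$. Topological notions refer to the metric $\|x-y\|^p$.
\item Isometries are linear and need not be surjective.
\item For $x\in S_X$ we write $\|u\|_x=\inf_{c\in\K}\|u-cx\|$, the quasinorm of $u$ in $X/\K x$. In this infimum one may assume $|c|^p\leq2\|u\|^p$, and so
\begin{equation}\label{eq:cont}
\big|\,\|u\|_x^p-\|u\|_y^p\,\big|\leq 2\|u\|^p\|x-y\|^p\qquad(x,y\in S_X).
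\end{equation}
\item The group $\Iso(X)$ carries the topology of pointwise convergence. If $X$ is a separable $p$-Banach space, it is a Polish group acting continuously on the Polish space $S_X$.
\item $S$ is the unit sphere of $\G$. A property holds for a \emph{typical} point if it holds on a comeager subset of $S$.
\end{itemize}

\section{Tangent functions}\label{sec:tangent}

In this Section $X$ is any separable $p$-Banach space.

\subsection{Definition and first properties}
The triangle inequality gives
\begin{equation}\label{eq:lip}
\Delta_t(x,0)=0,\qquad |\Delta_t(x,u)-\Delta_t(x,v)|\leq\|u-v\|^p.
\end{equation}
Hence, by a diagonal argument, every sequence $t_n\to0$ has a subsequence along which the functions $\Delta_{t_n}(x,\cdot)$ converge pointwise on $X$.

\begin{definition}
A \emph{tangent function} at $x\in S_X$ is the pointwise limit of $\Delta_{t_n}(x,\cdot)$ for some sequence $t_n\to0$. We say that $x$ is \emph{flat} if zero is its only tangent function, that is, if $\Delta_t(x,u)\to0$ as $t\to0$ for every $u\in X$.
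\end{definition}

For $x\in S_X$, put
$$
\mathscr L_x=\big\{\theta:X\To\R \;:\; \theta(0)=0 \text{ and } |\theta(u)-\theta(v)|\leq\|u-v\|_x^p \text{ for all }u,v\big\}.
$$

\begin{lemma}\label{lem:L}
Every tangent function at $x$ belongs to $\mathscr L_x$.
\end{lemma}

\begin{proof}
For $c\in\K$ we have $x+t(u+cx)=(1+tc)(x+tu)-t^2cu$, so
$$
|\Delta_t(x,u+cx)-\Delta_t(x,u)|\leq \frac{\big||1+tc|^p-1\big|}{t^p}\,\|x+tu\|^p+t^p\|cu\|^p .
$$
The right-hand side goes to $0$ with $t$ because $p<1$. Thus tangent functions are constant on the cosets of $\K x$, and the result follows from (\ref{eq:lip}).
\end{proof}

For instance, in $L^p(\mu)$ dominated convergence yields
\begin{equation}\label{eq:Lp}
\lim_{t\to0}\Delta_t(x,u)=\int_{\{x=0\}}|u|^p\,d\mu .
\end{equation}
So each point has exactly one tangent function, and functions of full support are flat.

\subsection{A necessary condition for isotropy}

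\begin{theorem}\label{th:flat}
Let $X$ be a separable $p$-Banach space. If the orbit of $x\in S_X$ is not meager in $S_X$, then $x$ is flat. In particular, if $X$ is isotropic, then every point of $S_X$ is flat.
\end{theorem}

\begin{proof}
Fix $u\in X$ and $\e>0$ and put
$$
W=\{g\in\Iso(X):\|gu-u\|^p<\e\}.
$$
Choose rotations $g_n$ such that the points $g_nu$ are dense in the orbit of $u$. Then $\Iso(X)=\bigcup_ng_nW$. As the orbit of $x$ is not meager, the closure of $Wx$ contains a nonempty open subset $U$ of $S_X$. Pick $w\in W$ with $wx\in U$. Then $U_0=w^{-1}U$ is a neighborhood of $x$ in $S_X$ contained in the closure of $w^{-1}Wx$.

If $g\in w^{-1}W$, then $\|gu-u\|^p<2\e$. Since $\Delta_t(gx,gu)=\Delta_t(x,u)$, we get from (\ref{eq:lip}) that $|\Delta_t(gx,u)-\Delta_t(x,u)|\leq2\e$. For fixed $t$ the function $\Delta_t(\cdot,u)$ is continuous, and so
$$
|\Delta_t(y,u)-\Delta_t(x,u)|\leq 2\e\qquad(y\in U_0,\ t>0).
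$$
For $\lambda>0$ one has $\Delta_t(\lambda y,u)=\lambda^p\Delta_t(y,u/\lambda)$, whence
$$
|\Delta_t(\lambda y,u)-\Delta_t(y,u)|\leq\big(|\lambda-1|^p+|\lambda^p-1|\big)\|u\|^p .
$$
It follows that $x$ has a neighborhood $U_1$ in $X$ such that
$$
|\Delta_t(y,u)-\Delta_t(x,u)|\leq 3\e\qquad(y\in U_1,\ t>0).
$$

Now fix $n\in\N$. If $t$ is small, then $x+ktu\in U_1$ for $0\leq k<n$. The telescoping identity
$$
\sum_{k=0}^{n-1}\Delta_t(x+ktu,u)=n^p\Delta_{nt}(x,u)
$$
then gives $n|\Delta_t(x,u)|\leq n^p\|u\|^p+3n\e$. Therefore
$$
\limsup_{t\to0}|\Delta_t(x,u)|\leq n^{p-1}\|u\|^p+3\e,
$$
and it remains to let $n\to\infty$ and $\e\to0$.
\end{proof}

\begin{corollary}\label{cor:no}
No separable isotropic $p$-Banach space contains an isometric copy of the two dimensional space $\ell^p_2$. In particular, $\G$ is not isotropic.
\end{corollary}

\begin{proof}
For the unit basis of $\ell_2^p$ one has $\Delta_t(e_1,e_2)=1$ for all $t$. The space $\G$ contains $\ell^p_2$; see (G1) below.
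\end{proof}

\section{The typical point of $\G$}\label{sec:typical}

\subsection{What we need about $\G$}
Apart from separability we use only the following two facts, both proved in \cite{cgk}.
\begin{itemize}
\item[(G1)] Every finite dimensional $p$-normed space embeds isometrically into $\G$.
\item[(G2)] If $E\subset\G$ is finite dimensional, $f:E\To\G$ is an isometry and $\e>0$, then there is $g\in\Iso(\G)$ such that $\|ge-fe\|^p\leq\e\|e\|^p$ for all $e\in E$.
\end{itemize}
Applying (G2) to lines one sees that all orbits are dense in $S$. We also have:
\begin{itemize}
\item[(G3)] Let $E$ be a subspace of $\G$ which is isometrically contained in a finite dimensional $p$-normed space $Z$, and let $\e>0$. Then there is an isometry $T:Z\To\G$ such that $\|Te-e\|^p\leq\e\|e\|^p$ for all $e\in E$.
\end{itemize}
Indeed, take an isometry $f:Z\To\G$, apply (G2) to $f|_E$ and put $T=g^{-1}f$.

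\subsection{Prescribing the increments}
The next Lemma says that, after moving a point slightly into a new dimension, we can choose finitely many of its increments at any sufficiently small scale.

\begin{lemma}\label{lem:key}
Let $F$ be a finite dimensional $p$-normed space and $x\in S_F$. Suppose that $v_0,\dots,v_m\in F$ and $\theta_0,\dots,\theta_m\in\R$ satisfy $v_0=0$, $\theta_0=0$ and
\begin{equation}\label{eq:strict}
|\theta_j-\theta_k|<\|v_j-v_k\|_x^p\qquad(j\neq k).
\end{equation}
Let $0<\delta<1$ and $\lambda=(1+\delta)^{1/p}$. Then, for every sufficiently small $t$, the quasinorm of $F$ extends to a $p$-norm on $F\oplus\K z$ such that
$$
\|z-\lambda x\|^p\leq2\delta\qquad\text{and}\qquad \|z+tv_k\|^p=1+t^p\theta_k\quad(0\leq k\leq m).
$$
In particular, $\|z\|=1$ and $\Delta_t(z,v_k)=\theta_k$ for every $k$.
\end{lemma}

\begin{proof}
Let $M=\max_j\|v_j\|^p$, so that $|\theta_j|\leq M$. We assume $2Mt^p\leq\delta$ and put $c_j=1+t^p\theta_j$. Note that $\frac12\leq c_j\leq2$. For $e\in F\oplus\K z$, let $\nu(e)$ be the infimum of the ``costs''
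\begin{equation}\label{eq:cost}
\|w\|^p+2\delta|b|^p+\sum_{j=0}^mc_j|a_j|^p
\end{equation}
of all representations
\begin{equation}\label{eq:rep}
e=w+b(z-\lambda x)+\sum_{j=0}^ma_j(z+tv_j)\qquad(w\in F;\ b,a_j\in\K).
\end{equation}
Then $\nu^{1/p}$ is a $p$-norm, since it is the quotient quasinorm of a finite dimensional $p$-normed space. Clearly $\nu\leq\|\cdot\|^p$ on $F$, $\nu(z-\lambda x)\leq2\delta$ and $\nu(z+tv_k)\leq c_k$.

Let us check that $\nu=\|\cdot\|^p$ on $F$. If $e\in F$ is written as in (\ref{eq:rep}), then $b=-\sum_ja_j$ and $e=w-b\lambda x+t\sum_ja_jv_j$. Put $s=\sum_j|a_j|^p$. As $|b|^p\leq s$,
\begin{align*}
\|e\|^p&\leq\|w\|^p+(1+\delta)|b|^p+Mt^ps\\
&\leq\|w\|^p+2\delta|b|^p+(1-\delta+Mt^p)s.
\end{align*}
This does not exceed (\ref{eq:cost}), because $1-\delta+Mt^p\leq1-Mt^p\leq c_j$.

It remains to see that $\nu(z+tv_k)\geq c_k$ for small $t$. Assume the contrary. Then, for some fixed $k$ and for $t$ in a sequence going to $0$, there are representations (\ref{eq:rep}) of $z+tv_k$ whose cost is less than $c_k$. Their coefficients, which depend on $t$, satisfy
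\begin{equation}\label{eq:coef}
b+\sum_ia_i=1,\qquad w=b\lambda x+t\Big(v_k-\sum_ia_iv_i\Big).
\end{equation}
The scalars $b$ and $a_i$ are bounded, so we may assume that they converge to certain $\beta$ and $\alpha_i$. Passing to the limit,
$$
\beta+\sum_i\alpha_i=1,\qquad (1+3\delta)|\beta|^p+\sum_i|\alpha_i|^p\leq1.
$$
The first relation implies $|\beta|^p+\sum_i|\alpha_i|^p\geq1$, hence $\beta=0$. Thus $\sum_i|\alpha_i|^p\leq1\leq\sum_i|\alpha_i|$. Since $p<1$, this forces $\alpha_j=1$ for one index $j$ and $\alpha_i=0$ for $i\neq j$.

Put $r=|b|+\sum_{i\neq j}|a_i|$. Then $r\to0$ and $|1-a_j|\leq r$. Therefore, for small $t$ in our sequence,
$$
|a_j|^p\geq1-r,\qquad 2\delta|b|^p\geq2|b|,\qquad c_i|a_i|^p\geq2|a_i|\quad(i\neq j).
$$
The cost of the representation is thus at least
$$
\|w\|^p+c_j(1-r)+2r\geq\|w\|^p+c_j .
$$
As the cost is less than $c_k$, we get $j\neq k$ and $t^{-p}\|w\|^p<\theta_k-\theta_j$. However, by (\ref{eq:coef}),
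$$
t^{-p}\|w\|^p\geq\Big\|v_k-\sum_ia_iv_i\Big\|_x^p\To\|v_k-v_j\|_x^p,
$$
which contradicts (\ref{eq:strict}).
\end{proof}

\subsection{All tangent functions occur}

\begin{theorem}\label{th:typical}
Let $(t_n)$ be a sequence of positive numbers converging to $0$. For a typical $x\in S$, every $\theta\in\mathscr L_x$ is the pointwise limit of a subsequence of $\big(\Delta_{t_n}(x,\cdot)\big)_n$. In particular, the set of tangent functions at a typical point $x$ is exactly $\mathscr L_x$.
\end{theorem}

\begin{proof}
Fix a countable dense set $Q\subset\G$ containing $0$. By a \emph{datum} we mean a finite list
$$
d=\big((v_0,\theta_0),\dots,(v_m,\theta_m)\big),
$$
with $v_j\in Q$, $\theta_j\in\mathbb Q$ and $(v_0,\theta_0)=(0,0)$. Let $A(d)$ be the set of those $x\in S$ for which (\ref{eq:strict}) holds. It is open, by (\ref{eq:cont}). For $N\in\N$, consider the open set
$$
B(d,N)=\bigcup_{n\geq N}\Big\{x\in S:\max_j|\Delta_{t_n}(x,v_j)-\theta_j|<\frac1N\Big\}.
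$$

We claim that $A(d)$ is contained in the closure of $B(d,N)$. Take $x\in A(d)$ and $0<\delta<1$, and let $F$ be the span of $x,v_1,\dots,v_m$. Apply Lemma~\ref{lem:key} with $t=t_n$, where $n\geq N$ is large enough. By (G3) there is an isometry $T:F\oplus\K z\To\G$ such that $\|Tx-x\|^p\leq\delta$ and $\|Tv_j-v_j\|^p<1/N$ for all $j$. The point $Tz$ lies in $S$ and $\Delta_{t_n}(Tz,Tv_j)=\theta_j$. So $Tz\in B(d,N)$, by (\ref{eq:lip}). Besides,
$$
\|Tz-x\|^p\leq\|z-\lambda x\|^p+(\lambda-1)^p+\|Tx-x\|^p\leq3\delta+(\lambda-1)^p,
$$
which goes to $0$ with $\delta$. This proves the claim.

Consequently each set $B(d,N)\cup\big(S\setminus\overline{A(d)}\big)$ is open and dense. Let $R$ be the intersection of these countably many sets. Then $R$ is comeager, and if $x\in R\cap A(d)$, then $x\in B(d,N)$ for every $N$.

Now fix $x\in R$ and $\theta\in\mathscr L_x$. Let $u_1,\dots,u_m\in\G$ and $\e>0$ be given. The cosets of $\K x$ are closed and nowhere dense, so we can choose $v_j\in Q$ with $\|v_j-u_j\|^p<\e$ in such a way that $v_0=0,v_1,\dots,v_m$ lie in different cosets. For $0<\eta<1$ the numbers $(1-\eta)\theta(v_j)$ satisfy the strict inequalities (\ref{eq:strict}). Hence there are rational numbers $\theta_0=0,\theta_1,\dots,\theta_m$ satisfying (\ref{eq:strict}) and $|\theta_j-\theta(v_j)|<\e$. For the resulting datum $d$ we have $x\in A(d)$, and so there are arbitrarily large $n$ such that $|\Delta_{t_n}(x,v_j)-\theta_j|<\e$ for all $j$. For these $n$,
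$$
|\Delta_{t_n}(x,u_j)-\theta(u_j)|<4\e\qquad(1\leq j\leq m).
$$
Apply this with $\e=1/m$ to the first $m$ terms of a dense sequence, for $m=1,2,\dots$ We obtain a subsequence of $\big(\Delta_{t_n}(x,\cdot)\big)_n$ that converges to $\theta$ on a dense set. By (\ref{eq:lip}) it converges to $\theta$ everywhere. The last assertion follows from Lemma~\ref{lem:L}.
\end{proof}

Since $\mathscr L_x$ contains the functions $\pm\|\cdot\|_x^p$, a typical $x$ satisfies
$$
\limsup_{t\to0}\Delta_t(x,u)=\|u\|_x^p,\qquad\liminf_{t\to0}\Delta_t(x,u)=-\|u\|_x^p\qquad(u\in\G).
$$
So Mazur's theorem on smooth points fails in $\G$: at a typical point the quasinorm has no one-sided derivative, finite or infinite, in any direction outside $\K x$.

\section{The orbits}\label{sec:orbits}

\subsection{Stabilizers}
The tangent functions at a typical point $x$ separate the points of $\G/\K x$. This has the following consequence.

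\begin{theorem}\label{th:rigid}
A typical $x\in S$ has the following property: if $Y$ is any subspace of $\G$ containing $x$ and $f:Y\To\G$ is an isometry with $fx=x$, then $fu=u$ for all $u\in Y$. In particular, the stabilizer of $x$ in $\Iso(\G)$ is trivial.
\end{theorem}

\begin{proof}
Assume that every member of $\mathscr L_x$ is a tangent function at $x$, and take $u\in Y$. We have $\Delta_t(x,fu)=\Delta_t(x,u)$ for all $t$, hence $\theta(fu)=\theta(u)$ for every $\theta\in\mathscr L_x$. The choice
$$
\theta(v)=\|v-u\|_x^p-\|u\|_x^p
$$
gives $\|fu-u\|_x=0$, that is, $fu=u+cx$ for some $c\in\K$. Then $f$ maps the span of $x$ and $u$ into itself and $f^nu=u+ncx$. As this sequence is bounded, $c=0$.
\end{proof}

\subsection{Every orbit is meager}
One could deduce this from Theorems~\ref{th:flat} and~\ref{th:typical}. The freedom to choose the scales in the latter gives a much stronger statement.

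\begin{theorem}\label{th:omit}
Let $Y$ be a separable $p$-Banach space and $y\in S_Y$. For a typical $x\in S$, no two dimensional subspace of $\G$ containing $x$ admits an isometry into $Y$ that sends $x$ to $y$. In particular, every orbit of\/ $\Iso(\G)$ is meager in $S$.
\end{theorem}

\begin{proof}
Choose $t_n\to0$ so that $\Delta_{t_n}(y,w)$ converges for every $w\in Y$, and let $x$ satisfy the conclusion of Theorem~\ref{th:typical} for this sequence. Suppose that $u\notin\K x$ and that $f$ is an isometry from the span of $x$ and $u$ into $Y$, with $fx=y$. Then
$$
\Delta_{t_n}(x,u)=\Delta_{t_n}(y,fu)
$$
converges. But it has subsequences converging to $\|u\|_x^p$ and to $-\|u\|_x^p$, and $\|u\|_x\neq0$. This contradiction proves the first part. For the second, take $Y=\G$.
\end{proof}

Let us say that $x,y\in S$ \emph{share a plane} if some isometry from a two dimensional subspace containing $x$ into $\G$ sends $x$ to $y$.

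\begin{corollary}
There is a Cantor set in $S$ no two distinct points of which share a plane. In particular, there are continuum many orbits.
\end{corollary}

\begin{proof}
The pairs that share a plane form an analytic subset of $S\times S$, namely the projection of the Borel set
$$
\big\{(x,y,u,v):\ \|u\|_x>0 \text{ and } \|cx+u\|=\|cy+v\|\text{ for all }c\in\K\big\}.
$$
Hence this subset has the Baire property. Its sections are meager by Theorem~\ref{th:omit}, so it is meager by the Kuratowski--Ulam theorem \cite[8.41]{kechris}. By Mycielski's theorem \cite[19.1]{kechris}, for every meager relation on a nonempty perfect Polish space there is a Cantor set of pairwise unrelated points.
\end{proof}

\section{Turbulence}\label{sec:turbulence}

Let a Polish group $G$ act continuously on a Polish space $P$. Take $x\in P$, an open neighborhood $U$ of $x$ and a symmetric open neighborhood $V$ of the identity in $G$. The \emph{local orbit} $\mathscr O(x,U,V)$ is the set of all points $g_n\cdots g_1x$ such that $g_k\in V$ and $g_k\cdots g_1x\in U$ for $1\leq k\leq n$. The action is \emph{turbulent} if every orbit is dense and meager and every local orbit is somewhere dense.

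Hjorth \cite[Chapter 3]{hjorth} proved the following about turbulent actions. Suppose that a Baire measurable map assigns to each point of $P$ a countable structure in a fixed countable language, and that points in the same orbit receive isomorphic structures. Then some comeager set is mapped into a single isomorphism class.

\begin{theorem}\label{th:turb}
The action of\/ $\Iso(\G)$ on $S$ is turbulent. Consequently, no Baire measurable assignment of countable structures, considered up to isomorphism, is a complete invariant for its orbits.
\end{theorem}

\begin{proof}
We know that the orbits are dense and meager. Fix $x$, $U$ and $V$ as above. There are $r,\rho>0$ and a finite dimensional subspace $F$ containing $x$ such that $U$ contains
$$
U_0=\{y\in S:\|y-x\|^p<r\}
$$
and $V$ contains every rotation $g$ satisfying $\|gf-f\|^p\leq\rho\|f\|^p$ for all $f\in F$. We show that the closure of $\mathscr O(x,U,V)$ contains $U_0$. As the orbit of $x$ is dense, it suffices to approximate those $y\in U_0$ of the form $y=\gamma x$, with $\gamma\in\Iso(\G)$.

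Put $H=F+\gamma F$ and choose $n$ with $2/n<\rho$. Let $Z=H^n$, with the $p$-norm given by
$$
\|(h_1,\dots,h_n)\|^p=\frac1n\sum_{i=1}^n\|h_i\|^p,
$$
and identify $H$ with the diagonal of $Z$. For $0\leq k\leq n$, let $z_k\in Z$ have its first $k$ coordinates equal to $y$ and the others equal to $x$. Then
$$
z_0=x,\qquad z_n=y,\qquad\|z_k\|=1,\qquad\|z_k-x\|^p\leq\|y-x\|^p.
$$
For $1\leq k\leq n$, let $Z_k$ be the subspace of those vectors whose $k$-th coordinate lies in $F$, and let $\phi_k:Z_k\To Z$ apply $\gamma$ to that coordinate. This is an isometry, $\phi_kz_{k-1}=z_k$, and
$$
\|\phi_kf-f\|^p\leq\frac2n\|f\|^p\qquad(f\in F).
$$

Let $\e>0$. By (G3) there is an isometry $T:Z\To\G$ with $\|Th-h\|^p\leq\e\|h\|^p$ for $h\in H$. By (G2) there are rotations $g_k$ such that $\|g_kTz-T\phi_kz\|^p\leq\e\|z\|^p$ for $z\in Z_k$. For $f\in F$ we have
\begin{align*}
\|g_kf-f\|^p&\leq\|g_k(f-Tf)\|^p+\|g_kTf-T\phi_kf\|^p\\
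&\qquad+\|T(\phi_kf-f)\|^p+\|Tf-f\|^p\\
&\leq\Big(3\e+\frac2n\Big)\|f\|^p,
\end{align*}
so $g_k\in V$ if $\e$ is small. Put $x_0=x$ and $x_k=g_kx_{k-1}$. By induction, $\|x_k-Tz_k\|^p\leq(k+1)\e$. Hence
$$
\|x_k-x\|^p\leq(n+2)\e+\|y-x\|^p\qquad\text{and}\qquad\|x_n-y\|^p\leq(n+2)\e.
$$
For small $\e$ all the points $x_k$ lie in $U$. Thus $x_n\in\mathscr O(x,U,V)$, and $x_n$ is as close to $y$ as we wish.

The last assertion follows from Hjorth's theorem, since no orbit is comeager.
\end{proof}

\section{A flat space which is not locally convex}\label{sec:flat}

In view of Theorem~\ref{th:flat} it is natural to ask whether an almost isotropic $p$-Banach space with only flat points must be $q$-normable for some $q>p$. It need not.

\begin{proposition}\label{prop:example}
There is a separable, almost isotropic $p$-Banach space $X$ such that every point of $S_X$ is flat and $X$ contains $\ell^p_n$ almost isometrically for every $n$.
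\end{proposition}

\begin{proof}
By a \emph{block} we mean a pair $(\mu,V)$, where $\mu$ is a Borel probability on a Polish space and $V$ is a finite dimensional subspace of $L^p(\mu)$ such that $1\in V$ and every nonzero element of $V$ is nonzero almost everywhere. The polynomials of degree at most $d$ on $[0,1]$, with Lebesgue measure, form a block. By Fubini's theorem, if $(\mu,V)$ and $(\mu',V')$ are blocks, then so is $(\mu\times\mu',V\otimes V')$. If $y\in S_V$, then $(|y|^p\mu,y^{-1}V)$ is a block, too.

Hence there is a countable family $\mathscr B$ of blocks with these properties:
\begin{itemize}
\item It contains the polynomial blocks and is closed under finite products.
\item If $(\mu,V)\in\mathscr B$, then $(|y|^p\mu,y^{-1}V)\in\mathscr B$ for all $y$ in a dense subset of $S_V$.
\end{itemize}
Let $(\mu_n,V_n)_{n\geq1}$ list each member of $\mathscr B$ infinitely often. Put $\mu=\prod_n\mu_n$ and $E_n=V_1\otimes\dots\otimes V_n\subset L^p(\mu)$, and let $X$ be the closure of $\bigcup_nE_n$. Since polynomials are dense in $L^p[0,1]$, the space $X$ contains every $\ell_n^p$ almost isometrically.

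For almost isotropy we use the familiar trick of rearranging an infinite product. For a dense set of unit vectors $y\in E_k$, the sequence
$$
\big(|y|^p(\mu_1\times\dots\times\mu_k),\,y^{-1}E_k\big),\ (\mu_{k+1},V_{k+1}),\ (\mu_{k+2},V_{k+2}),\ \dots
$$
consists of members of $\mathscr B$ and contains each of them infinitely often. It is therefore a permutation of the original sequence. Division by $y$, followed by the corresponding permutation of the coordinates, is a rotation of $X$ sending $y$ to $1$. So the orbit of $1$ is dense in $S_X$, and then so is every orbit.

Finally, let $x\in S_X$ be the limit of a sequence $(x_j)$ in $\bigcup_mE_m$. Fix $n$ and write the variable as $(\omega,\omega')$, where $\omega$ collects the first $n$ coordinates. Along a subsequence, $x_j(\cdot,\omega')\to x(\cdot,\omega')$ in $L^p(\mu_1\times\dots\times\mu_n)$ for almost every $\omega'$. Thus $x(\cdot,\omega')\in E_n$ for almost every $\omega'$, and this function is either zero or nonzero almost everywhere. Hence, up to a null set, $\{x=0\}$ does not depend on the first $n$ coordinates. As $n$ is arbitrary, the zero-one law shows that $\mu\{x=0\}=0$. By (\ref{eq:Lp}), $x$ is flat.
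\end{proof}

\section{Concluding remarks}

$\bigstar$ Theorem~\ref{th:flat} applies to every separable isotropic quasi Banach space. Indeed, by the Aoki--Rolewicz theorem \cite{kpr}, for small $p$ the formula $\inf\{(\sum_i\|x_i\|^p)^{1/p}:x=\sum_ix_i\}$ defines an equivalent $p$-norm. This $p$-norm is invariant under rotations, so it is a multiple of the given quasinorm.

\medskip

$\bigstar$ We do not know whether a separable isotropic quasi Banach space must be locally convex. Proposition~\ref{prop:example} shows that flatness and almost isotropy do not suffice to prove it.

\medskip

$\bigstar$ The argument on local orbits in Theorem~\ref{th:turb} also works for $p=1$. What separates $\G$ from the classical Gurariy space is Lemma~\ref{lem:key}: for $p=1$ the increments are convex functions of the direction and cannot be prescribed freely.

\begin{thebibliography}{99}

\bibitem{banach} S. Banach, \emph{Th\'eorie des op\'erations lin\'eaires}, Warszawa, 1932.

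\bibitem{bh} I. Ben Yaacov and C.\,W. Henson, \emph{Generic orbits and type isolation in the Gurarij space}, Fund. Math. 237 (2017), 47--82.

\bibitem{c} F. Cabello S\'anchez, \emph{Wheeling around Mazur rotations problem}, arXiv:2109.01906.

\bibitem{cfr} F. Cabello S\'anchez, V. Ferenczi and B. Randrianantoanina, \emph{On Mazur rotations problem and its multidimensional versions}, S\~ao Paulo J. Math. Sci. 16 (2022), 406--458.

\bibitem{cgk} F. Cabello S\'anchez, J. Garbuli\'nska-W\c egrzyn and W. Kubi\'s, \emph{Quasi-Banach spaces of almost universal disposition}, J. Funct. Anal. 267 (2014), 744--771.

\bibitem{effros} E.\,G. Effros, \emph{Transformation groups and $C^*$-algebras}, Ann. of Math. 81 (1965), 38--55.

\bibitem{fr} V. Ferenczi and C. Rosendal, \emph{Non-unitarisable representations and maximal symmetry}, J. Inst. Math. Jussieu 16 (2017), 421--445.

\bibitem{hjorth} G. Hjorth, \emph{Classification and orbit equivalence relations}, Math. Surveys Monogr. 75, Amer. Math. Soc., 2000.

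\bibitem{kpr} N.\,J. Kalton, N.\,T. Peck and J.\,W. Roberts, \emph{An $F$-space sampler}, London Math. Soc. Lecture Note Ser. 89, Cambridge Univ. Press, 1984.

\bibitem{kechris} A.\,S. Kechris, \emph{Classical descriptive set theory}, Grad. Texts in Math. 156, Springer, 1995.

\bibitem{lusky} W. Lusky, \emph{The Gurarij spaces are unique}, Arch. Math. 27 (1976), 627--635.

\bibitem{marc} J. Marcinkiewicz, \emph{Sur les nombres d\'eriv\'es}, Fund. Math. 24 (1935), 305--308.

\bibitem{mazur} S. Mazur, \emph{\"Uber konvexe Mengen in linearen normierten R\"aumen}, Studia Math. 4 (1933), 70--84.

\bibitem{rol} S. Rolewicz, \emph{Metric linear spaces}, 2nd ed., Reidel, 1985.

\bibitem{wu} J. Wu, \emph{Finite-codimensional geometry and nonlinear rigidity in Banach spaces}, arXiv:2612.43981.

\end{thebibliography}

\end{document}
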